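\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title{Betti numbers in $p$-adic analytic towers by counting leading exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Linnell, L\"uck and Sauer on the growth of rational and mod $p$ Betti numbers in $p$-adic analytic towers. The rank of a boundary matrix at a finite level is expressed as a number of lattice points, and these points are trapped between two cubes. This estimate covers both characteristics at once and uses no structure theory of Iwasawa algebras.
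\end{abstract}

\maketitle

\section{Introduction and statement of results}

A $p$-adic representation of the fundamental group of a compact space defines a tower of finite congruence covers. The growth of Betti numbers along such a tower was determined, with a power-saving error term, by Calegari and Emerton~\cite{CE} for arithmetic locally symmetric spaces and by Bergeron, Linnell, L\"uck and Sauer~\cite{BLLS} in general. The purpose of this note is to give a simpler proof of the general result.

\subsection{Setup}
Fix a prime $p$, a finite connected CW-complex $X$, and a homomorphism $\phi$ from $\Gamma=\pi_1(X)$ to $\GL_n(\Z_p)$. Write $\overline\Gamma=\phi(\Gamma)$, let $G$ be the closure of $\overline\Gamma$, and let $d$ be its dimension as a $p$-adic analytic group. We assume $d\ge1$, since otherwise the tower is eventually constant. For $i\ge1$ put
\[
P_i=1+p^iM_n(\Z_p),\qquad G_i=G\cap P_i,\qquad \Gamma_i=\phi^{-1}(G_i).
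\]
By density, $[\Gamma:\Gamma_i]=[G:G_i]$. The covers of $X$ belonging to $\Gamma_i$ and to $\ker\phi$ are denoted by $X_i$ and $\overline X$. For a field $K$ we write $b_k(X_i;K)=\dim_KH_k(X_i;K)$.

The dimension enters through one standard fact~\cite[Corollary~8.34, Theorems~8.36 and~4.9]{DDMS}: $G_2$ has an open uniform subgroup $U$, and there are $a_1,\dots,a_d\in U$ with
\begin{equation}\label{eq:U}
U=\{a_1^{\lambda_1}\cdots a_d^{\lambda_d}\mid \lambda_1,\dots,\lambda_d\in\Z_p\}.
\end{equation}
We fix such a subgroup $U$ throughout.

\subsection{Growth of rational Betti numbers}
L\"uck's approximation theorem (\cite{Luck}; see~\cite[Theorem~1.1]{Kionke} for the form used here) gives
\begin{equation}\label{eq:luck}
\lim_{i\to\infty}\frac{b_k(X_i;\Q)}{[\Gamma:\Gamma_i]}=\beta_k(\overline X,\overline\Gamma),
\end{equation}
where the right side is the $k$-th $L^2$-Betti number of the $\overline\Gamma$-space $\overline X$. The first theorem supplies the rate of convergence.

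\begin{thm}[{\cite[Theorem~1.1]{BLLS}}]\label{T1}
For every $k$, as $i\to\infty$,
\[
b_k(X_i;\Q)=\beta_k(\overline X,\overline\Gamma)\,[\Gamma:\Gamma_i]+O\bigl([\Gamma:\Gamma_i]^{1-1/d}\bigr).
\]
\end{thm}

\subsection{Growth of mod $p$ Betti numbers}
In characteristic $p$ the main term is defined algebraically. Let $R$ be $\Z_p$ or $\F_p$. The completed group algebra $\Omega=R[[U]]$ is a left and right Noetherian domain~\cite[Corollary~7.25]{DDMS}, so it has a skew field of fractions $Q$.

\begin{definition}\label{def}
For a left $R[[G]]$-module $M$ put
\[
\rank_{R[[G]]}M=\frac{\dim_Q(Q\otimes_\Omega M)}{[G:U]}.
\]
With $C_*$ denoting cellular chains, the \emph{mod $p$ $L^2$-Betti numbers} are
\[
\beta_k(\overline X,\overline\Gamma;\F_p)=\rank_{\F_p[[G]]}H_k\bigl(\F_p[[G]]\otimes_{\Z[\overline\Gamma]}C_*(\overline X)\bigr).
\]
\end{definition}

These are the definitions of~\cite{BLLS}. The rank is the same for every choice of open uniform subgroup.

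\begin{thm}[{\cite[Theorem~1.4]{BLLS}}]\label{T2}
For every $k$, as $i\to\infty$,
\[
b_k(X_i;\F_p)=\beta_k(\overline X,\overline\Gamma;\F_p)\,[\Gamma:\Gamma_i]+O\bigl([\Gamma:\Gamma_i]^{1-1/d}\bigr).
\]
\end{thm}

\subsection{The method and earlier work}
The proofs in~\cite{CE,BLLS} rest on a theorem of Harris~\cite{Harris} about coinvariants of Iwasawa modules. It is proved in~\cite{BLLS} in four stages. A presentation matrix is diagonalized over the skew field of fractions. Finite free resolutions are used to pass from $\Z_p$ to $\F_p$. The congruence filtration is compared with that of a standard subgroup. Finally, cyclic modules are estimated by means of Lazard's description~\cite{Lazard} of the graded Iwasawa algebra. The closest earlier argument is that of Farkas and Linnell~\cite{FL} for principal congruence subgroups. It has an easier passage to $\F_p$, but it too computes the graded ring, proves that the Iwasawa algebra is a Noetherian domain, and diagonalizes over its skew field.

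We replace these stages by one count, applied to the whole matrix. It takes place in the ambient group $P_2$, where coordinates are explicit and the normalized error is $O(p^{-i})$ whatever $G$ is. The count needs only linear algebra, compactness and Dickson's lemma. The dimension $d$ is used just to rewrite $p^{-i}$ in terms of the index, and~\eqref{eq:luck} just to name the limit. The skew field $Q$ plays no part in the proof of Theorem~\ref{T1}. In Theorem~\ref{T2} it serves only to match the limit with Definition~\ref{def}.

Several ingredients are borrowed. The sets of leading exponents are Hironaka's diagrams of initial exponents (see~\cite[\S3]{BM}), and counting them against $q$-th powers is modeled on the Hilbert--Kunz function~\cite{Monsky}. Formula~\eqref{eq:shift} is a concrete case of Lazard's theorem, which we check directly. The invariance of normalized rank under passage to a larger group is used in a related setting in~\cite{GS}. Saturating a submodule before reducing it modulo $p$ is a standard device; see~\cite{Souza} for the one-variable case. Lemma~\ref{lem:ore} is a qualitative form of the elimination argument in~\cite{FL,BLLS}.

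\section{Proof of Theorems~\ref{T1} and~\ref{T2}}

Let $R$ be $\Z_p$ or $\F_p$, and let $K$ be its field of fractions. Put $P=P_2$ and $m=n^2$, and for $i\ge2$ write $q=p^{i-2}$. The group $P/P_i$ has order $q^m$. By the binomial theorem, $h^q\in P_i$ for all $h\in P$.

Let $\Lambda$ be the compact ring $R[[P]]=\varprojlim R[P/P_i]$. An $r\times s$ matrix $A$ over $\Lambda$ acts on row vectors by right multiplication. We set
\[
V_i=K[P/P_i]^r A\subset K[P/P_i]^s,\qquad \rk_i(A)=q^{-m}\dim_KV_i.
\]

\begin{thm}\label{thm:count}
For every matrix $A$ over $\Lambda$ there are integers $\rho=\rho(A)\ge0$ and $c\ge0$ such that
\[
\rho\,(q-c)^m\le\dim_KV_i\le\rho\,(q+c)^m\qquad\text{whenever }q>c.
\]
In particular $\rk_i(A)=\rho(A)+O(1/q)$, and $\rho(A)\ge1$ unless $A=0$.
\end{thm}

\begin{proof}
\emph{Coordinates.} Let $\varepsilon_1,\dots,\varepsilon_m$ be the matrix units. Let $S=\F_p[[T_1,\dots,T_m]]$, with maximal ideal $\m$. The map $1+p^2v\mapsto v$ induces a bijection from $P/P_i$ to the additive group $M_n(\Z/q\Z)$. The group algebra of the latter over $\F_p$ is $S/(T_1^q,\dots,T_m^q)$, where $v=\sum v_j\varepsilon_j$ corresponds to $t^v=\prod(1+T_j)^{v_j}$. This gives compatible identifications of topological vector spaces (not of rings)
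\[
\F_p[P/P_i]=S/(T_1^q,\dots,T_m^q),\qquad \F_p[[P]]=S.
\]
We use a dot for the resulting left action of $\F_p[P]$ on $S$.

Put $h_j=1+p^2\varepsilon_j$. Since $h_j(1+p^2v)=1+p^2(\varepsilon_j+v+p^2\varepsilon_jv)$, we have
\[
h_j\cdot f=(1+T_j)\,\sigma_j(f),
\]
where $\sigma_j$ is the continuous ring endomorphism of $S$ induced by the additive map $v\mapsto v+p^2\varepsilon_jv$. Now $\sigma_j(1+T_l)=(1+T_l)(t^{\varepsilon_j\varepsilon_l})^{p^2}$, and in characteristic $p$ the last factor is $1$ modulo $\m^{p^2}\subset\m^3$. So $\sigma_j(T_l)\equiv T_l$ modulo $\m^3$, and hence $\sigma_j(f)\equiv f$ modulo $\m^{w+2}$ for $f\in\m^w$. Therefore
\begin{equation}\label{eq:shift}
(h_j-1)\cdot f\equiv T_jf\pmod{\m^{w+2}}\qquad\text{for }f\in\m^w.
\end{equation}

\smallskip
\emph{Leading exponents.} Order the pairs $(\alpha,\nu)\in\N^m\times\{1,\dots,s\}$ first by the degree $\alpha_1+\dots+\alpha_m$ and then lexicographically. The \emph{leading exponent} of a nonzero $f=(f_1,\dots,f_s)\in S^s$ is the least pair $(\alpha,\nu)$ such that $T^\alpha$ occurs in $f_\nu$. By~\eqref{eq:shift}, applying $h_j-1$ changes it to $(\alpha+\delta_j,\nu)$, where $\delta_j$ is the $j$-th unit vector.

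For a subspace $L\subset S^s$, let $E_\nu(L)$ be the set of $\alpha$ such that $(\alpha,\nu)$ is the leading exponent of an element of $L$. If $W$ is an open subspace of $L$, then
\begin{equation}\label{eq:dim}
\dim_{\F_p}L/W=\sum_{\nu=1}^s\bigl|E_\nu(L)\setminus E_\nu(W)\bigr|.
\end{equation}
Indeed, for each leading exponent that occurs in $L$ but not in $W$, choose an element of $L$ having it. A nontrivial linear combination of the chosen elements has one of these leading exponents, so they are independent modulo $W$. Conversely, we can cancel the leading term of any nonzero $f\in L$ by subtracting an element of $W$ or a multiple of a chosen element. Finitely many such steps move $f$ into $L\cap\m^wS^s$ for any given $w$, and this subspace lies in $W$ for large $w$. So the chosen elements span $L/W$.

\smallskip
\emph{Reduction modulo $p$.} Write $x_i$ for the image of $x\in\Lambda^s$ in $R[P/P_i]^s$, and put
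\[
N=\{x\in\Lambda^s\mid x_i\in V_i\text{ for all }i\ge2\}.
\]
This is a closed left submodule containing the rows of $A$. Its image $N_i$ in $R[P/P_i]^s$ is thus a free $R$-module spanning $V_i$, and $\dim_KV_i=\dim_{\F_p}N_i/pN_i$.

Let $L\subset S^s$ be the image of $N$ under reduction modulo $p$. Then $L=N/pN$. This is trivial for $R=\F_p$, and for $R=\Z_p$ it holds because $px\in N$ implies $x\in N$. Hence there is a $P$-equivariant surjection $L\to N_i/pN_i$. Its kernel $W_i$ has finite index, and is the image of the compact set $\{x\in N\mid x_i\in pN_i\}$. So $W_i$ is open in $L$, and~\eqref{eq:dim} gives
\begin{equation}\label{eq:points}
\dim_KV_i=\sum_{\nu=1}^s\bigl|E_\nu(L)\setminus E_\nu(W_i)\bigr|.
\end{equation}
Moreover, for every $j$,
\begin{equation}\label{eq:sandwich}
(h_j-1)^q\cdot L\ \subset\ W_i\ \subset\ (T_1^q,\dots,T_m^q)\,S^s.
\end{equation}
The first inclusion holds because $(h_j-1)^q=h_j^q-1$ in characteristic $p$ and $h_j^q\in P_i$ acts trivially on $N_i$. The second holds because $pN_i$ maps to zero in $\F_p[P/P_i]^s$.

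\smallskip
\emph{The two cubes.} The sets $E_\nu=E_\nu(L)$ do not depend on $i$. Since $L$ is stable under each $h_j-1$, they satisfy $E_\nu+\N^m=E_\nu$. Each has only finitely many minimal elements for the coordinatewise order. (This is Dickson's lemma: every infinite sequence in $\N^m$ has a subsequence that is nondecreasing in all coordinates.) Let $c$ bound the coordinates of all these minimal elements, and let $\rho$ be the number of $\nu$ with $E_\nu\ne\emptyset$. For such $\nu$ and $q>c$ we claim that, as subsets of $\N^m$,
\[
[c,q)^m\ \subset\ E_\nu\setminus E_\nu(W_i)\ \subset\ [0,q+c)^m.
\]
A point of $[c,q)^m$ dominates a minimal element of $E_\nu$, so it lies in $E_\nu$. It is not in $E_\nu(W_i)$, by the second inclusion in~\eqref{eq:sandwich}. Next, suppose that $\alpha\in E_\nu$ has $\alpha_j\ge q+c$ for some $j$. Then $\alpha-q\delta_j$ still dominates a minimal element, so $(\alpha-q\delta_j,\nu)$ is the leading exponent of some $f\in L$. The element $(h_j-1)^q\cdot f$ has leading exponent $(\alpha,\nu)$ and lies in $W_i$, by the first inclusion in~\eqref{eq:sandwich}. Hence $\alpha\in E_\nu(W_i)$. This proves the claim, and the theorem follows from~\eqref{eq:points}.
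\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1} and of the error term in Theorem~\ref{T2}]
Take $i\ge2$ so large that $G_i\subset U$. Then $U/G_i$ is a subgroup of $P/P_i$, so its exponent divides $q$. By~\eqref{eq:U} we get $[U:G_i]\le q^d$, that is,
\begin{equation}\label{eq:index}
1/q\le[U:G_i]^{-1/d}.
\end{equation}
The group $\Delta=\overline\Gamma\cap U$ has finite index in $\overline\Gamma$. So $C_k(\overline X)$ is a free left $\Z[\Delta]$-module of finite rank $r_k$, and the $k$-th boundary map is right multiplication by a matrix $A_k$ over $\Z[\Delta]$. We also regard $A_k$ as a matrix over $\Lambda$.

We have $X_i=(\Delta\cap G_i)\backslash\overline X$, and $\Delta/(\Delta\cap G_i)=U/G_i$ by density. Thus $C_k(X_i;K)=K[U/G_i]^{r_k}$, with boundary map $A_k$. As a right $K[U/G_i]$-module, $K[P/P_i]$ is a direct sum of $q^m/[U:G_i]$ copies of $K[U/G_i]$. Hence the $k$-th boundary map of $X_i$ has rank $[U:G_i]\rk_i(A_k)$, and
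\[
b_k(X_i;K)=[U:G_i]\bigl(r_k-\rk_i(A_k)-\rk_i(A_{k+1})\bigr).
\]
Theorem~\ref{thm:count} and~\eqref{eq:index} now give
\begin{equation}\label{eq:both}
b_k(X_i;K)=\frac{r_k-\rho(A_k)-\rho(A_{k+1})}{[G:U]}\,[\Gamma:\Gamma_i]+O\bigl([\Gamma:\Gamma_i]^{1-1/d}\bigr).
\end{equation}
For $K=\Q_p$ the left side is $b_k(X_i;\Q)$, so the coefficient is $\beta_k(\overline X,\overline\Gamma)$ by~\eqref{eq:luck}. This proves Theorem~\ref{T1}.
\end{proof}

It remains to recognize the coefficient in~\eqref{eq:both} for $K=\F_p$. Note that $\Omega=R[[U]]$ is a subring of $\Lambda$.

\begin{lem}\label{lem:ore}
If $A$ is an $r\times s$ matrix over $\Omega$, then $\rho(A)$ is the rank of $A$ over $Q$.
\end{lem}

\begin{proof}
Call the latter rank $e$. Some $e$ columns of $A$ form a matrix $A'$ with a left inverse over $Q$. Clearing denominators gives a matrix $B$ over $\Omega$ and a nonzero $a\in\Omega$ with $BA'=aI_e$. So $\rk_i(A)\ge e\rk_i(a)$, and $\rho(A)\ge e\,\rho(a)\ge e$.

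Clearing denominators in a basis of $\{v\in Q^r\mid vA=0\}$ gives a matrix $C$ over $\Omega$ of rank $r-e$ with $CA=0$. Then $\rk_i(C)+\rk_i(A)\le r$, while $\rho(C)\ge r-e$ by the first paragraph. Hence $\rho(A)\le e$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T2}]
Let $R=\F_p$. By density, coset representatives for $\Delta$ in $\overline\Gamma$ are also coset representatives for $U$ in $G$. So $\F_p[[G]]=\Omega\otimes_{\Z[\Delta]}\Z[\overline\Gamma]$, and over $\Omega$ the complex in Definition~\ref{def} has terms $\Omega^{r_k}$ and boundary maps $A_k$. The localization $Q$ is flat over $\Omega$. By Lemma~\ref{lem:ore}, the coefficient in~\eqref{eq:both} is therefore $\beta_k(\overline X,\overline\Gamma;\F_p)$.
\end{proof}

\section{Relation with the theorem of Harris}

The count also recovers Harris's theorem, in the form given in~\cite[Theorem~2.1]{BLLS}. We keep the notation of the previous section.

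\begin{cor}
If $M$ is a finitely generated left $R[[G]]$-module, then
\[
\dim_K\bigl(K\otimes_{R[[G_i]]}M\bigr)=\rank_{R[[G]]}(M)\,[G:G_i]+O\bigl([G:G_i]^{1-1/d}\bigr).
\]
\end{cor}

\begin{proof}
The module $M$ is finitely generated over the Noetherian ring $\Omega$, so $M\cong\Omega^s/\Omega^rA$ for some matrix $A$. For $G_i\subset U$, the left side is the dimension of $K[U/G_i]^s/K[U/G_i]^rA$, which is $[U:G_i](s-\rk_i(A))$ as before. By Lemma~\ref{lem:ore}, the rank of $M$ is $(s-\rho(A))/[G:U]$. Now apply Theorem~\ref{thm:count} and~\eqref{eq:index}.
\end{proof}

\end{document}
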